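\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{dsfont}
\usepackage{a4}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\Z}{\mathds{Z}}
\newcommand{\Rd}{{\mathds{R}^d}}
\newcommand{\E}{\mathds{E}}
\newcommand{\Pb}{\mathds{P}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\Da}{\Delta^{\alpha/2}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Optimal convergence rate for reflections]{The optimal rate of convergence for the fractional Laplacian with reflections}
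\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isotropic $\alpha$-stable process in an open set $D\subset\Rd$, restarted after each exit according to a kernel $\mu$. For every bounded $D$ and every $\mu$, the law of the process conditioned on survival converges, uniformly and exponentially fast, to a unique quasi-stationary distribution. We find the best rate in terms of the diameter of $D$ and the decay rate of the total mass. If no mass is lost, the best rate is $2^{1+\alpha}\pi^{-1}\Gamma(\alpha)\sin(\pi\alpha/2)(\diam D)^{-\alpha}$ in every dimension. We also prove a conjecture of Bogdan and Kunze on unbounded sets, and its converse.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and results}
Let $(Y_t,t\ge0)$ be the isotropic $\alpha$-stable L\'evy process in $\Rd$, where $d\ge1$ and $0<\alpha<2$, and let $\nu(x,\mathrm{d}y)=c_{d,\alpha}|x-y|^{-d-\alpha}\dx y$ be its jump kernel. We are concerned with a process $X$ which moves like $Y$ in an open set $D$ and which, whenever it is about to land at a point $z\in D^c$, is placed instead at a point of $D$ drawn from $\mu(z,\cdot)$. We write $K=(K(t),t\ge 0)$ for its semigroup.

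Bogdan and Kunze \cite{BK} constructed $K$ when $D$ is bounded and Lipschitz and the $\mu(z,\cdot)$ are probability measures, weakly continuous in $z$ at $\partial D$, such that
\begin{equation}\label{e.conc}
\vartheta:=\inf_{z\in D^c}\mu(z,H)>0\quad\text{for some compact set } H\subset D.
\end{equation}
They proved that $K$ is then \emph{conservative}, that is, $K(t)\one=\one$. They also proved that it approaches a unique stationary distribution with an error at most $Me^{-\omega t}$ \cite[Theorem~6.2]{BK}. The constants $M$ and $\omega$ come from compactness arguments and depend on $D$, $H$ and $\vartheta$.

Our aim is to remove the assumptions on $\partial D$ and $\mu$ and to find the best exponent $\omega$. The only standing assumption is the following.

\begin{hyp}\label{hyp}
The set $D\subset\Rd$ is open and nonempty, and $\mu$ is a Borel kernel from $D^c$ to $D$ with $\mu(z,D)\le1$ for $z\in D^c$.
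\end{hyp}

We call $\mu$ \emph{stochastic} if $\mu(z,D)=1$ for all $z$. Mass may be lost even then, because reflections can accumulate in finite time; see Example~\ref{ex.mirror}. We therefore consider the \emph{decay rate} and the \emph{conditioned laws}
\begin{equation}\label{e.lambda}
\lambda:=-\lim_{t\to\infty}\frac1t\log\|K(t)\one\|_\infty,\qquad m_t:=\frac{mK(t)}{mK(t)\one},
\end{equation}
where $m$ is a probability measure on $D$. We put $\dtv(m,m'):=\sup_A|m(A)-m'(A)|$.

The main result is Theorem~\ref{t.main}. If $\diam D\le L<\infty$, then there is a probability measure $\kappa$ such that, for all $m$ and $t\ge0$,
\begin{equation}\label{e.main}
\dtv(m_t,\kappa)\le 2e^{-\omega(\lambda,L)t}.
\end{equation}
The function $\omega(\lambda,L)$ is given explicitly in \eqref{e.omega}, and is comparable to $L^{-\alpha}(1+\lambda L^\alpha)^{-d/\alpha}$. The semigroup is conservative precisely when $\lambda=0$, and then
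\begin{equation}\label{e.main0}
\dtv(mK(t),\kappa)\le e^{-\omega(0,L)t},\qquad
\omega(0,L)=\frac{2^{1+\alpha}\,\Gamma(\alpha)\sin(\pi\alpha/2)}{\pi L^{\alpha}}.
\end{equation}
This bound depends neither on $\mu$, nor on the shape of $D$, nor on $d$.

By Theorem~\ref{t.sharp}, the rate is optimal for every $\lambda\ge0$ and $L>0$. This remains so if one only allows stochastic kernels and smooth sets, which may be taken convex when $d\ge2$. The rate in \eqref{e.main0} is optimal even under the assumptions of \cite{BK}.

For unbounded $D$, it is conjectured in \cite[Remark~6.3(i)]{BK} that uniform exponential convergence persists under \eqref{e.conc} if the mean exit time from $D$ is bounded. Theorem~\ref{t.unbounded} confirms this for all open sets and shows that the condition is also necessary. Proposition~\ref{p.fail} shows that on each unbounded open set uniform convergence fails for some conservative $K$, so boundedness cannot be dropped from the main theorem.

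\subsection{Related work}
The closest results are those of \cite{BK} and its sequel \cite{BK2}. The sequel constructs a Hunt process with semigroup $K$ and describes the stationary distribution. It does without the weak continuity of $\mu$, but keeps \eqref{e.conc} and the bounded Lipschitz set. Condition \eqref{e.conc} fails for natural kernels, such as the one attached to the nonlocal Neumann problem of Dipierro, Ros-Oton, and Valdinoci \cite{DRV}. Scale-invariant kernels of this kind on the half-line are studied by Kim, Song, and Vondra\v{c}ek \cite{KSV} and by Bogdan, Fafu{\l}a, and Sztonyk \cite{BFS}. See Cho, Kim, Song, and Vondra\v{c}ek \cite{CKSV} for jump kernels blowing up at the boundary of $C^{1,\eta}$ sets. For diffusions restarted from the boundary, the dependence of the spectral gap on the restarting measure is examined by Ben-Ari and Pinsky \cite{BP} and by Kolb and W\"ubker \cite{KW}.

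The choice $\mu=0$ gives the killed stable process. Kulczycki \cite{Kul} proved its intrinsic ultracontractivity on every bounded open set, and Kwa\'snicki \cite{Kw} obtained the bound $\lambda_2-\lambda_1\ge c\lambda_1^{-d/\alpha}(\diam D)^{-d-\alpha}$ for the first two Dirichlet eigenvalues. Up to the constant, this is the case $\mu=0$ of our result. His proof is variational. Such methods are not available for general $\mu$, since $K$ need not be symmetric or even act on $L^2(D)$ \cite[Remark~3.8]{BK}. A general criterion for uniform exponential convergence of conditioned laws was given by Champagnat and Villemonais \cite{CV}; we do not use it here.

\subsection{Method and organization}
We estimate the oscillation of $K(t)f/K(t)\one$ through the overlap of the jump kernels at two points. This idea goes back to Doeblin, Dobrushin and Hopf; see Gaubert and Qu \cite{GQ} for an account. In our setting the overlap may be computed in the whole of $\Rd$, because two jumps to the same point of $D^c$ lead to the same return distribution. This is why $\mu$ and the shape of $D$ disappear from \eqref{e.main0}.

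When mass is lost, a large part of the overlap may be lost with it. The main new step handles this. We factor the evolution of the pair $(f,1-f)$ through a linear differential equation for $2\times2$ matrices, whose coefficients obey an inequality of Neyman--Pearson type. A Lyapunov function for this equation then gives the exact rate.

Section~\ref{s.prelim} collects known facts and defines $\omega$. Section~\ref{s.kernel} constructs $K$ under Hypothesis~\ref{hyp}. The matrix equation is the subject of Section~\ref{s.two}, and the main theorem is proved in Section~\ref{s.asym}. Section~\ref{s.sharp} deals with optimality and Section~\ref{s.unb} with unbounded sets.

\section{Preliminaries}\label{s.prelim}
Sets, functions and kernels are Borel, and $B_b(D)$ denotes the bounded functions on $D$. We write $mf$ for $\int f\dx m$. The relation $\approx$ means comparability with constants depending only on $d$ and $\alpha$.

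\subsection{The stable process}
We normalize $Y$ by $\E^0e^{i y\cdot Y_t}=e^{-t|y|^\alpha}$ and write $\nu(x,y)=\nu(y-x)=c_{d,\alpha}|y-x|^{-d-\alpha}$. Each coordinate of $Y$ is a one-dimensional process of the same kind, and $c_{1,\alpha}=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)$. Hence
\begin{equation}\label{e.half}
\nu(0,\{y:y_1>r\})=\pi^{-1}\Gamma(\alpha)\sin(\pi\alpha/2)\,r^{-\alpha},\qquad r>0.
\end{equation}
The density of the semigroup $P(t)$ of $Y$ satisfies
\begin{equation}\label{e.heat}
p(t,x)\approx t^{-d/\alpha}\wedge t|x|^{-d-\alpha}.
\end{equation}

Let $\tau_D:=\inf\{t>0:Y_t\notin D\}$. We recall some standard facts; see \cite{CS,Kul} and \cite[Section~2]{BK}. The killed semigroup $P_D(t)f(x):=\E^x[f(Y_t);t<\tau_D]$ has a density $p_D(t,x,y)\le p(t,y-x)$, which is continuous and strictly positive on $(0,\infty)\times D\times D$. If $D$ is bounded, then $P_D(t)$ has eigenvalues $e^{-\lambda_jt}$ on $L^2(D)$, where $0<\lambda_1<\lambda_2\le\dots$. The eigenfunctions are bounded and the first one is positive. If $D$ is bounded and Lipschitz, then $\Pb^x(Y_{\tau_D}\in\partial D)=0$ for $x\in D$, and every $x_*\in\partial D$ is regular: the $\Pb^x$-law of $(\tau_D,Y_{\tau_D})$ tends weakly to the point mass at $(0,x_*)$ as $x\to x_*$.

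For any open $D$ and $x\in D$, the law of $\tau_D$ has no atoms in $[0,\infty)$. To see this, integrate the identity $\Pb^x(\tau_D=t)=\int_Dp_D(s,x,y)\Pb^y(\tau_D=t-s)\dx y$ over $s\in(0,t)$, and note that for each $y$ the integrand vanishes for all but countably many $s$.

We shall use Dynkin's formula in the following form. If $h$ is smooth and bounded with all its derivatives, $\theta\in\R$, and $S$ is a stopping time with $\E^x[S+e^{\theta S}]<\infty$, then
\begin{equation}\label{e.dynkin}
\E^x\big[e^{\theta S}h(Y_S)\big]-h(x)=\E^x\int_0^Se^{\theta s}(\theta+\Da)h(Y_s)\dx s.
\end{equation}
Here $\Da h(x)=\mathrm{p.v.}\int(h(y)-h(x))\nu(x,\mathrm{d}y)$ is bounded and continuous.

\subsection{The rate function}
Fix $L>0$ and $\xi\in\Rd$ with $|\xi|=L/2$. For $0<\rho\le1$ let
\[
A_\rho:=\{y\in\Rd:|y-\xi|<\rho|y+\xi|\}.
\]
This is a ball of Apollonius if $\rho<1$ and a half-space if $\rho=1$. It is disjoint from $-A_\rho$. Put
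\[
q(\rho):=\nu(-\xi,A_\rho)=\nu(\xi,-A_\rho),\qquad
\ell(\rho):=\nu\big(\xi,\Rd\setminus(A_\rho\cup-A_\rho)\big).
\]
Both functions are continuous, $q$ is strictly increasing, and $\ell$ decreases strictly from $\ell(0+)=\infty$ to $\ell(1)=0$. For $\lambda\ge0$ we may thus define
\begin{equation}\label{e.omega}
\omega(\lambda,L):=2q(\rho),\qquad\text{where $\rho\in(0,1]$ solves } \ell(\rho)=\lambda.
\end{equation}
The function $\omega$ is positive and continuous, and it decreases in $\lambda$. The value of $\omega(0,L)$ in \eqref{e.main0} follows from \eqref{e.half}.

We have $B(\xi,\rho L/2)\subset A_\rho\subset A_1$, and $A_\rho\subset B(\xi,2\rho L)$ if $\rho\le1/2$. So $q(\rho)\approx\rho^dL^{-\alpha}$ and $\ell(\rho)+q(\rho)=\nu(\xi,A_\rho^c)\approx(\rho L)^{-\alpha}$, which gives
\[
\omega(\lambda,L)\approx L^{-\alpha}(1+\lambda L^\alpha)^{-d/\alpha}.
\]

\begin{example}
If $d=\alpha=1$, then $q(\rho)=2\rho/(\pi L)$ and $\ell(\rho)+q(\rho)=2/(\pi\rho L)$. Therefore $\omega(\lambda,L)=\sqrt{\lambda^2+16/(\pi L)^2}-\lambda$.
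\end{example}

For $N>0$ let $\nu_N:=\nu\wedge N$. This function is integrable on $\Rd$.

\begin{lem}\label{l.overlap}
Let $0<\rho\le1$, $\beta:=\rho^{d+\alpha}$ and $c_N:=\int_\Rd\nu_N(y+\xi)\wedge\beta\nu_N(y-\xi)\dx y$.
\begin{enumerate}[{\rm(a)}]
\item If $|x-x'|\le L$, then $\int_\Rd\nu_N(y-x)\wedge\beta\nu_N(y-x')\dx y\ge c_N$.
\item As $N\to\infty$, we have $c_N\to c(\rho):=(1+\beta)q(\rho)+\beta\ell(\rho)$.
\end{enumerate}
\end{lem}
\begin{proof}
The integral in (a) equals
\[
\int_0^\infty\big|\{\nu_N(\cdot-x)>s\}\cap\{\beta\nu_N(\cdot-x')>s\}\big|\dx s.
\]
The two sets are balls, possibly empty, centered at $x$ and $x'$. The volume of their intersection is a nonincreasing function of $|x-x'|$, which proves (a). Next, $\nu(-\xi,y)<\beta\nu(\xi,y)$ exactly when $y\in A_\rho$. By monotone convergence, $c_N\to\nu(-\xi,A_\rho)+\beta\nu(\xi,A_\rho^c)=c(\rho)$.
\end{proof}

\section{The semigroup for general reflections}\label{s.kernel}

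Since $Y$ may leave a general open set without jumping, we define $K$ by piecing out paths, in the spirit of Ikeda, Nagasawa, and Watanabe \cite{INW}.

Let $Z$ be a c\`adl\`ag L\'evy process with $Z_0=0$. Let $U_1,U_2,\dots$ be independent uniform variables on $[0,1]$, independent of $Z$. We add to $D$ a cemetery point $\dagger$, at which all functions vanish. Choose a Borel map $\Psi:D^c\times[0,1]\to D\cup\{\dagger\}$ such that $\Pb(\Psi(z,U_1)\in A)=\mu(z,A)$ for $A\subset D$.

Put $\tau_0:=0$ and $X_0:=x\in D$. If $\tau_n<\infty$ and $X_{\tau_n}\in D$, let $\tau_{n+1}$ be the first time $t>\tau_n$ at which
\[
V_t:=X_{\tau_n}+Z_t-Z_{\tau_n}
\]
is outside $D$. Set $X_t:=V_t$ for $\tau_n\le t<\tau_{n+1}$ and, if $\tau_{n+1}<\infty$, set $X_{\tau_{n+1}}:=\Psi(V_{\tau_{n+1}},U_{n+1})$. Times $\tau_n$ left undefined by this recursion are infinite. The lifetime $\zeta$ is $\tau_n$ if $X_{\tau_n}=\dagger$ for some $n$, and it is $\sup_n\tau_n$ otherwise. Finally, $X_t:=\dagger$ for $t\ge\zeta$. The construction is jointly measurable in $t$, $x$ and the sample point, and $\zeta\ge\tau_1>0$.

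Let $S$ be a finite stopping time of a filtration which is independent of $(U_n)$ and for which $Z$ is a L\'evy process. The event $\{\tau_n\le S<\tau_{n+1},\,X_S\in D\}$, and the value of $X_S$ on it, are determined by the past at $S$ and by $U_1,\dots,U_n$. On this event, $X_{S+\cdot}$ results from the same recursion applied to $X_S$, $Z_{S+\cdot}-Z_S$ and $(U_{n+j})_{j\ge1}$. Hence $X$ has the Markov property at $S$, in particular at fixed times. Conditioning on $U_1,\dots,U_n$ gives the Markov property at $\tau_n$ as well.

From now on $Z$ is the stable process, unless stated otherwise, and
\[
K(t)f(x):=\E^xf(X_t),\qquad t\ge0,\ x\in D,\ f\in B_b(D).
\]
This is a sub-Markovian semigroup. The times $\tau_n$, $n\ge1$, have no finite atoms, so for $t>0$ the operator $K(t)$ has the density
\begin{equation}\label{e.k}
k(t,x,y):=\sum_{n=0}^\infty\E^x\big[p_D(t-\tau_n,X_{\tau_n},y);\,\tau_n<t\big]\ge p_D(t,x,y)>0.
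\end{equation}
In the setting of \cite{BK}, the Ikeda--Watanabe formula for the law of $(\tau_D,Y_{\tau_D})$ identifies this series term by term with \cite[(3.3)]{BK}. So $K$ is then the semigroup of that paper.

The function $t\mapsto\|K(t)\one\|_\infty$ is submultiplicative. Hence the limit $\lambda$ in \eqref{e.lambda} exists, and
\begin{equation}\label{e.fekete}
\|K(t)\one\|_\infty\ge e^{-\lambda t},\qquad t\ge0.
\end{equation}
If $D$ is bounded, then $0\le\lambda\le\lambda_1$, because $K(t)\ge P_D(t)$.

\begin{example}\label{ex.mirror}
Let $D=(0,1)$ and $\psi(y):=\operatorname{dist}(y,2\Z)$. Consider the mirror reflection $\mu(z,\cdot):=\delta_{\psi(z)}$ for $z\notin\Z$, with $\mu(z,\cdot):=\delta_{1/2}$ for $z\in\Z$. This kernel is stochastic and violates \eqref{e.conc}. The process $Y$ is symmetric and does not leave an interval through an endpoint. So $X$ has the law of $\psi(Y)$, killed when the passages of $Y$ between the intervals $(j,j+1)$ accumulate. By quasi-left continuity, this happens when $Y$ first hits $\Z$. Points are polar if and only if $\alpha\le1$, so $K$ is conservative if and only if $\alpha\le1$.
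\end{example}

We now split off a bounded part of the jump kernel, as in Meyer's construction \cite{Me}. Fix $N>0$ and let $\Lambda:=\int_\Rd\nu_N(y)\dx y$. For $f\in B_b(D)$ put $f_\mu:=f$ on $D$ and $f_\mu(z):=\int_Df(y)\mu(z,\mathrm{d}y)$ on $D^c$, and define
\[
Jf(x):=\int_\Rd\nu_N(y-x)f_\mu(y)\dx y,\qquad x\in D.
\]
The operator $J$ is positive and $J\one\le\Lambda$. Each $Jf$ is continuous, being the convolution of an integrable function with a bounded one. Let $K^\circ$ be the semigroup obtained above when the driving process is the symmetric pure jump process $Z^\circ$ with L\'evy density $\nu-\nu_N$. Put $T(t):=e^{-\Lambda t}K^\circ(t)$.

\begin{lem}\label{l.duhamel}
For $f\in B_b(D)$, the function $v(t):=K(t)f$ is the unique solution, bounded on bounded time intervals, of
\begin{equation}\label{e.duhamel}
v(t)=T(t)f+\int_0^tT(t-s)Jv(s)\dx s,\qquad t\ge0.
\end{equation}
If $K$ is conservative, then $J\one=\Lambda$ and $T(t)\one=e^{-\Lambda t}$.
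\end{lem}
\begin{proof}
Write $Z=Z^\circ+Z'$, where $Z'$ is an independent compound Poisson process with L\'evy density $\nu_N$. Build $X^\circ$ from $Z^\circ$ and the same $(U_n)$. The first jump time $S$ of $Z'$ is exponential with parameter $\Lambda$, and $X=X^\circ$ before $S$. By independence, almost surely $S$ is not a jump time of $Z^\circ$, a reflection time of $X^\circ$, or the lifetime of $X^\circ$.

If $X^\circ_S\in D$, then at time $S$ the process $X$ attempts to move to a point $y$ with density $\nu_N(y-X^\circ_S)/\Lambda$. It stays there if $y\in D$, and is redistributed by $\mu(y,\cdot)$ otherwise. The Markov property at $S$ gives
\[
K(t)f=e^{-\Lambda t}K^\circ(t)f+\int_0^te^{-\Lambda s}K^\circ(s)JK(t-s)f\dx s,
\]
which is \eqref{e.duhamel}. Uniqueness follows by iteration, since $J$ is bounded.

If $K$ is conservative, then $1=T(t)\one+\int_0^tT(s)J\one\dx s$. As $T(s)\one\le e^{-\Lambda s}$ and $J\one\le\Lambda$, this forces $T(t)\one=e^{-\Lambda t}$ and $\int_0^tT(s)(\Lambda-J\one)\dx s=0$. Divide by $t$ and let $t\to0$. The continuity of $J\one$ and the right continuity of $X^\circ$ at $0$ give $J\one=\Lambda$.
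\end{proof}

\section{Reduction to two states}\label{s.two}

In this section $\diam D\le L<\infty$. We keep $N$, $\Lambda$, $J$ and $T$ as above, and take $\rho$, $\beta$ and $c_N$ from Lemma~\ref{l.overlap}. For $\phi:D\to[0,1]$ define
\[
a(\phi):=\inf_DJ\phi,\qquad b(\phi):=\Lambda-\sup_DJ\phi.
\]
Both numbers lie in $[0,\Lambda]$. For $x,x'\in D$ we have
\[
J\phi(x)+\beta\big(\Lambda-J\phi(x')\big)=\int_\Rd\big[\phi_\mu(y)\nu_N(y-x)+(1-\phi_\mu(y))\beta\nu_N(y-x')\big]\dx y.
\]
Since $0\le\phi_\mu\le1$, Lemma~\ref{l.overlap}(a) yields
\begin{equation}\label{e.np}
a(\phi)+\beta b(\phi)\ge c_N.
\end{equation}

In the next lemma, pairs of functions are column vectors, and the operators $K(t)$, $T(t)$ and $J$ act on each component.

\begin{lem}\label{l.factor}
Let $f:D\to[0,1]$ and $\mathbf f:=(f,1-f)$. There is a Borel function $\phi=(\phi_1,\phi_2):[0,\infty)\times D\to[0,1]^2$ with the following property. Put $a_i(t):=a(\phi_i(t))$ and $b_i(t):=b(\phi_i(t))$, and let $G$ be the locally absolutely continuous solution of
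\begin{equation}\label{e.G}
G'=GB,\quad G(0)=I,\qquad\text{where } B:=\begin{pmatrix}-b_1&a_1\\a_2&-b_2\end{pmatrix}.
\end{equation}
Then $K(t)\mathbf f=G(t)\phi(t)$ for $t\ge0$. If $K$ is conservative, then $\phi_1+\phi_2=1$.
\end{lem}
\begin{proof}
\emph{Step 1:} We construct $\phi$. For $\psi=(\psi_1,\psi_2):D\to[0,1]^2$ and $\{i,j\}=\{1,2\}$ let
\[
\Theta_i(\psi):=J\psi_i+b(\psi_i)\psi_i-a(\psi_i)\psi_j.
\]
By the definitions of $a$ and $b$,
\[
0\le J\psi_i-a(\psi_i)\le\Theta_i(\psi)\le J\psi_i+b(\psi_i)\le\Lambda.
\]
The maps $J$, $a$ and $b$ are $\Lambda$-Lipschitz for the supremum norm, so $\Theta=(\Theta_1,\Theta_2)$ is $5\Lambda$-Lipschitz. Consider the equation
\begin{equation}\label{e.fix}
\phi(t)=T(t)\mathbf f+\int_0^tT(t-s)\Theta(\phi(s))\dx s
\end{equation}
on the set of Borel functions $[0,\infty)\times D\to[0,1]^2$. This set is complete for the metric $\sup_te^{-10\Lambda t}\|\phi(t)-\tilde\phi(t)\|_\infty$.

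The extrema defining $a$ and $b$ can be taken over a countable dense subset of $D$, so the right-hand side of \eqref{e.fix} is Borel. Its components lie between $0$ and $e^{-\Lambda t}+\int_0^t\Lambda e^{-\Lambda(t-s)}\dx s=1$. As a function of $\phi$, it is a contraction with constant $1/2$. Let $\phi$ be its fixed point.

Suppose that $K$ is conservative and $\psi_1+\psi_2=1$. Then $J\psi_1+J\psi_2=\Lambda$ by Lemma~\ref{l.duhamel}, so
\begin{equation}\label{e.ab}
a(\psi_1)=b(\psi_2),\qquad a(\psi_2)=b(\psi_1),
\end{equation}
and $\Theta_1(\psi)+\Theta_2(\psi)=\Lambda$. As $T(t)\one=e^{-\Lambda t}$, the contraction preserves the closed set $\{\phi_1+\phi_2=1\}$. The fixed point therefore belongs to this set.\smallskip

\emph{Step 2:} We identify $G\phi$. Put $g(s):=\Theta(\phi(s))=J\phi(s)-B(s)\phi(s)$. By \eqref{e.fix}, $T(t-r)\phi(r)=T(t)\mathbf f+\int_0^rT(t-s)g(s)\dx s$ for $r\le t$. Fubini's theorem gives
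\[
\int_0^tT(t-r)G'(r)\phi(r)\dx r=(G(t)-I)T(t)\mathbf f+\int_0^t(G(t)-G(s))T(t-s)g(s)\dx s.
\]
Adding $T(t)\mathbf f+\int_0^tT(t-s)G(s)g(s)\dx s$ to both sides, we get
\[
T(t)\mathbf f+\int_0^tT(t-s)\big[G'(s)\phi(s)+G(s)g(s)\big]\dx s=G(t)\phi(t).
\]
By \eqref{e.G}, the bracket equals $J[G(s)\phi(s)]$ for almost every $s$. So $G\phi$ solves \eqref{e.duhamel}, and Lemma~\ref{l.duhamel} finishes the proof.
\end{proof}

Write $\kappa_t^x:=(\delta_x)_t$ for the conditioned law of the process started at $x$, so that $\kappa^x_tf=K(t)f(x)/K(t)\one(x)$. Let
\[
\Omega(t):=\sup_{x,x'\in D}\dtv(\kappa^x_t,\kappa^{x'}_t)=\sup_{0\le f\le1}\ \sup_{x,x'\in D}\big(\kappa_t^xf-\kappa_t^{x'}f\big).
\]

\begin{prop}\label{p.key}
For $0<\rho\le1$, $\beta=\rho^{d+\alpha}$ and $t\ge0$,
\begin{equation}\label{e.key}
\|K(t)\one\|_\infty^{\beta}\;\Omega(t)^{(1+\beta)/2}\le2^\beta e^{-c(\rho)t}.
\end{equation}
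If $K$ is conservative, then $\Omega(t)\le e^{-c(1)t}$.
\end{prop}
\begin{proof}
Fix $N$ and $f:D\to[0,1]$, and apply Lemma~\ref{l.factor}. The matrix $B+\Lambda I$ has nonnegative entries, so $e^{\Lambda t}G(t)\ge I$ entrywise. In particular, the column sums $n_j:=G_{1j}+G_{2j}$ are positive. They satisfy
\[
n_1'=-b_1n_1+a_2n_2,\qquad n_2'=a_1n_1-b_2n_2,\qquad n_1(0)=n_2(0)=1.
\]
We have $K(t)f=G_{11}\phi_1+G_{12}\phi_2$ and $K(t)\one=n_1\phi_1+n_2\phi_2$. Thus $\kappa_t^xf$ is a convex combination of $G_{11}/n_1$ and $G_{12}/n_2$. Since $\det G(t)=\exp(-\int_0^t(b_1+b_2)\dx s)>0$, we obtain
\begin{equation}\label{e.O}
\kappa_t^xf-\kappa_t^{x'}f\le W(t):=\frac{\det G(t)}{n_1(t)n_2(t)},\qquad\|K(t)\one\|_\infty\le n_1(t)+n_2(t).
\end{equation}
With $r:=n_2/n_1$, we have, almost everywhere,
\begin{equation}\label{e.logO}
(\log W)'=-a_1/r-a_2r.
\end{equation}

Assume that $\rho<1$. Put $p:=2/(1-\beta)$, $Q:=(n_1^p+n_2^p)^{1/p}$ and $w_i:=n_i^p/Q^p$. By \eqref{e.np}, $-\beta b_i\le a_i-c_N$. Therefore
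\begin{align*}
\beta(\log Q)'&=\beta w_1(-b_1+a_2r)+\beta w_2(-b_2+a_1/r)\\
&\le-c_N+\frac{a_1}{r}\,(w_1r+\beta w_2)+a_2r\,\Big(\frac{w_2}{r}+\beta w_1\Big).
\end{align*}
Young's inequality $r\le\frac{1+\beta}2+\frac{1-\beta}2r^p$ gives
\[
w_1r+\beta w_2=\frac{r+\beta r^p}{1+r^p}\le\frac{1+\beta}2.
\]
Exchanging the indices gives $w_2/r+\beta w_1\le(1+\beta)/2$. In view of \eqref{e.logO},
\[
\Big(\beta\log Q+\frac{1+\beta}2\log W\Big)'\le-c_N.
\]
Now $Q(0)=2^{1/p}$, $W(0)=1$ and $n_1+n_2\le2^{1-1/p}Q$. Hence
\[
(n_1+n_2)^\beta\,W^{(1+\beta)/2}\le2^\beta e^{-c_Nt}.
\]
We insert \eqref{e.O}, take the supremum over $f$, $x$ and $x'$, and let $N\to\infty$. This proves \eqref{e.key} for $\rho<1$. The case $\rho=1$ follows by continuity.

If $K$ is conservative, then $a_1=b_2$ and $a_2=b_1$ by \eqref{e.ab}. So $n_1=n_2=1$ and $W(t)=\exp(-\int_0^t(a_1+b_1)\dx s)$. We apply \eqref{e.np} with $\rho=1$ and let $N\to\infty$.
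\end{proof}

\section{Asymptotic behavior on bounded sets}\label{s.asym}

A probability measure $m$ on $D$ is \emph{quasi-stationary} if $m_t=m$ for all $t\ge0$. For conservative $K$ this means that $m$ is stationary.

\begin{thm}\label{t.main}
Assume Hypothesis~\ref{hyp} and let $\diam D\le L<\infty$.
\begin{enumerate}[{\rm(a)}]
\item There is a unique quasi-stationary distribution $\kappa$. It has a strictly positive density, and $\kappa K(t)=e^{-\lambda t}\kappa$. For every probability measure $m$ on $D$,
\[
\dtv(m_t,\kappa)\le2e^{-\omega(\lambda,L)t}\le2e^{-\omega(\lambda_1,L)t},\qquad t\ge0.
\]
\item The semigroup is conservative if and only if $\lambda=0$. In that case, for every probability measure $m$ on $D$,
\[
\dtv(mK(t),\kappa)\le\exp\Big(-\frac{2^{1+\alpha}\Gamma(\alpha)\sin(\pi\alpha/2)}{\pi L^\alpha}\,t\Big),\qquad t\ge0.
\]
\item Let $u\ne0$ be a bounded complex function with $K(t)u=e^{-\theta t}u$ for all $t\ge0$. If $\kappa u\ne0$, then $\theta=\lambda$. If $\kappa u=0$, then $\operatorname{Re}\theta\ge\lambda+\omega(\lambda,L)$.
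\end{enumerate}
\end{thm}
\begin{proof}
(a) Choose $\rho$ with $\ell(\rho)=\lambda$ and write $\omega=\omega(\lambda,L)$. Then $c(\rho)=\frac{1+\beta}2\omega+\beta\lambda$. By \eqref{e.key} and \eqref{e.fekete},
\[
\Omega(t)\le2^{2\beta/(1+\beta)}e^{-\omega t}\le2e^{-\omega t}.
\]
Every $m_t$ is a mixture of the measures $\kappa_t^x$, with weights proportional to $K(t)\one(x)\,m(\mathrm{d}x)$. Hence $\dtv(m_t,m'_t)\le\Omega(t)$ for all $m$ and $m'$. Since $m'_{t+s}=(m'_s)_t$, we get $\dtv(m_t,m'_{t+s})\le\Omega(t)$ for $s\ge0$. It follows that $m_t$ converges in total variation to a probability measure $\kappa$ which does not depend on $m$, and that
\begin{equation}\label{e.Om}
\dtv(m_t,\kappa)\le\Omega(t).
\end{equation}
This proves the first estimate. The second holds because $\lambda\le\lambda_1$.

Letting $s\to\infty$ in $m_{t+s}=(m_s)_t$ shows that $\kappa_t=\kappa$. Uniqueness follows from \eqref{e.Om}. The function $t\mapsto\kappa K(t)\one$ is positive, nonincreasing and multiplicative, so $\kappa K(t)=e^{-\lambda't}\kappa$ for some $\lambda'\ge0$. Moreover,
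\[
\frac{K(t+1)\one(x)}{K(t)\one(x)}=\kappa_t^xK(1)\one\to e^{-\lambda'}\qquad\text{as }t\to\infty,
\]
uniformly in $x$. Hence $\lambda'=\lambda$. By \eqref{e.k}, the function $e^\lambda\int_Dk(1,x,\cdot)\kappa(\mathrm{d}x)$ is a strictly positive density of $\kappa$.

(b) If $K$ is conservative, then clearly $\lambda=0$. Conversely, let $\lambda=0$. Then $\kappa K(s)\one=1$, so $K(s)\one=1$ almost everywhere. As $K(t)$ has a density, $K(t+s)\one=K(t)\one$ everywhere for $s,t>0$. Thus $\Pb^x(\zeta>t)$ does not depend on $t>0$, and it equals $1$ because $\zeta>0$. The estimate follows from \eqref{e.Om} and Proposition~\ref{p.key}, since $c(1)=\omega(0,L)$.

(c) The first claim follows from $e^{-\theta t}\kappa u=\kappa K(t)u=e^{-\lambda t}\kappa u$. If $\kappa u=0$, then
\begin{equation}\label{e.eig}
|e^{-\theta t}u(x)|=K(t)\one(x)\,|\kappa_t^xu-\kappa u|\le2\|u\|_\infty\|K(t)\one\|_\infty\,\dtv(\kappa_t^x,\kappa).
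\end{equation}
Choose $x$ with $u(x)\ne0$ and compare the exponential rates as $t\to\infty$.
\end{proof}

The theorem gives a test for conservativeness which involves only first moments. Let $s_D(x):=\E^x\tau_D$. Let $\Pi f(x):=\E^xf_\mu(Y_{\tau_D})$ be the transition operator of the chain $(X_{\tau_n})$.

\begin{cor}
Let $D$ be bounded. If $\sum_{n\ge0}\Pi^ns_D(x)=\infty$ for one $x\in D$, then the series diverges for all $x\in D$ and $K$ is conservative. Otherwise $\sup_x\Pb^x(\zeta>t)$ decays exponentially.
\end{cor}
\begin{proof}
The series equals $\E^x\zeta=\int_0^\infty K(t)\one(x)\dx t$. It is bounded if $\lambda>0$. If $\lambda=0$, it is identically infinite by Theorem~\ref{t.main}(b).
\end{proof}

\begin{cor}\label{c.dir}
For every nonempty bounded open set, $\lambda_2-\lambda_1\ge\omega(\lambda_1,\diam D)$.
\end{cor}
\begin{proof}
Take $\mu=0$, so that $K=P_D$. Theorem~\ref{t.main}(c), applied to the first eigenfunction, gives $\lambda=\lambda_1$. Then apply it to the second eigenfunction.
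\end{proof}

\section{Optimality of the rate}\label{s.sharp}

The numbers $\ell(\rho)$ and $2q(\rho)$ are the decay rate and the spectral gap of a chain on $\{\xi,-\xi\}$ which switches at rate $q(\rho)$ and dies at rate $\ell(\rho)$. We shall approximate this chain by reflected processes.

\begin{thm}\label{t.sharp}
Let $L>0$, $\lambda_0\ge0$ and $\eps>0$. There are an open set $D$ of diameter $L$, a stochastic kernel $\mu$, a real number $\theta$ and a nonzero $u\in B_b(D)$ such that $K(t)u=e^{-\theta t}u$ for $t\ge0$, and
\[
|\lambda-\lambda_0|<\eps,\qquad0<\theta-\lambda<\omega(\lambda_0,L)+\eps.
\]
The set $D$ is an ellipsoid if $d\ge2$ and a union of two intervals if $d=1$. If $\lambda_0=0$, then $\mu$ is weakly continuous and satisfies \eqref{e.conc}, and $\lambda=0$.
\end{thm}

For such $u$ we have $\kappa u=0$. So \eqref{e.eig} shows that $\dtv(\kappa_t^x,\kappa)\ge e^{-(\theta-\lambda+o(1))t}$ whenever $u(x)\ne0$. Thus no continuous function which exceeds $\omega$ somewhere can replace $\omega$ in \eqref{e.main}, and no larger exponent is possible in \eqref{e.main0}. This remains true if the prefactor is allowed to depend on $D$, $\mu$ and $m$.

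\begin{proof}
By scaling, it is enough to find sets with diameter arbitrarily close to $L$. It is also enough to obtain the inequalities with $2\eps$ in place of $\eps$, and we may assume that $2\eps<\omega(\lambda_0,L)$. Let $\ell(\rho)=\lambda_0$ and put
\[
\theta_+:=\lambda_0,\qquad\theta_-:=\lambda_0+2q(\rho),\qquad\theta_0:=\theta_-+\eps.
\]
All sets and kernels below are symmetric, in the sense that $\xi\in D=-D$ and $\mu(-z,-A)=\mu(z,A)$.\smallskip

\emph{Step 1:} We reduce the problem to a scalar equation. Let $\eta$ be the first finite $\tau_n$, $n\ge1$, with $X_{\tau_n}\in\{\xi,-\xi\}$, and let $\eta=\infty$ if there is none. Put $\chi_\pm(\xi):=1$, $\chi_\pm(-\xi):=\pm1$ and
\[
u^\pm_\theta(x):=\E^x\big[e^{\theta\eta}\chi_\pm(X_\eta);\,\eta<\infty\big],\qquad F_\pm(\theta):=u^\pm_\theta(\xi).
\]
We claim that it suffices to achieve
\begin{equation}\label{e.goal}
\|u^+_{\theta_0}\|_\infty<\infty,\qquad F_\pm(\theta_\pm-\eps)<1<F_\pm(\theta_\pm+\eps).
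\end{equation}
Indeed, $F_\pm$ is then continuous on $(-\infty,\theta_0]$. So $F_\pm(\theta'_\pm)=1$ for some $\theta_\pm'$ with $|\theta'_\pm-\theta_\pm|<\eps$. Fix a sign, and let $\theta=\theta'_\pm$ and $u=u^\pm_\theta$. By symmetry, $u=\chi_\pm$ on $\{\xi,-\xi\}$. Let $\eta=\eta_1\le\eta_2\le\dots$ be the successive times of reflection to this set. The Markov property at $t$ gives the case $j=1$ of
\[
u(x)=e^{\theta t}\E^x[u(X_t);\,t<\eta_j]+\E^x[e^{\theta\eta_j}u(X_{\eta_j});\,\eta_j\le t].
\]
The general case follows by induction, using the Markov property at $\eta_j$. Since $\Pb^x(\eta_j\le t)\le e^t(\E^\xi e^{-\tau_D})^{j-1}\to0$, we get $K(t)u=e^{-\theta t}u$.

For the plus sign, $u\ge0$ and $K(1)u(\xi)>0$. So $u>0$ on a set of positive measure, and $\kappa u>0$. By Theorem~\ref{t.main}(c), $\lambda=\theta'_+$. The minus sign then gives the required eigenfunction.\smallskip

\emph{Step 2:} We achieve \eqref{e.goal} with a kernel of mass at most one. Let $g$ be the convolution of $\one_{A_\rho}$ with a smooth radial probability density of small support, and let $g_\pm(y):=g(y)\pm g(-y)$. Then $g_\pm=1$ near $\xi$ and $g_+\le1$. If $\rho=1$, then $g_+\equiv1$. As the support shrinks,
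\[
-\Da g_\pm(\xi)=\int_\Rd(1-g_\pm(y))\,\nu(\xi,\mathrm{d}y)\to\nu(\xi,A_\rho^c)\mp\nu(\xi,-A_\rho)=\theta_\pm.
\]
We fix $g$ so that $|\Da g_\pm(\xi)+\theta_\pm|<\eps$, and we put
\[
\mu(z,\cdot):=g(z)\delta_\xi+g(-z)\delta_{-\xi}.
\]
Then $\eta$ is either $\tau_D$ or $\infty$, and $u_\theta^\pm(x)=\E^x[e^{\theta\tau_D}g_\pm(Y_{\tau_D})]$.

Let $D$ run through symmetric sets of the stated shape with $|D|\to0$ and $\diam D\to L$. By \eqref{e.heat}, $\Pb^x(\tau_D>t)\le Ct^{-d/\alpha}|D|$. So there are $t_D\to0$ with $\sup_x\Pb^x(\tau_D>jt_D)\le2^{-j}$ for all $j\ge1$. Hence, for each fixed $\theta\in\R$, we eventually have $\sup_x\E^xe^{\theta\tau_D}<\infty$, and
\[
w(x):=\E^x\int_0^{\tau_D}e^{\theta s}\dx s\quad\text{satisfies}\quad\|w\|_\infty\to0.
\]
Consider the probability measures $\pi_D(A):=w(\xi)^{-1}\E^\xi\int_0^{\tau_D}e^{\theta s}\one_A(Y_s)\dx s$. Given $r>0$, let $S:=\tau_D\wedge\tau_{B(\xi,r)}$, and take a smooth $h\ge0$ with $h(\xi)=0$ and $h=1$ off $B(\xi,r)$. By the strong Markov property and \eqref{e.dynkin},
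\[
\pi_D(B(\xi,r)^c)\le\frac{\|w\|_\infty}{w(\xi)}\,\E^\xi\big[e^{\theta S}h(Y_S)\big]\le\|w\|_\infty\,\|(\theta+\Da)h\|_\infty\to0.
\]
So $\pi_D\to\delta_\xi$ weakly. Using \eqref{e.dynkin} once more,
\[
\frac{F_\pm(\theta)-1}{w(\xi)}=\pi_D\big[(\theta+\Da)g_\pm\big]\to\theta+\Da g_\pm(\xi).
\]
The limit is negative for $\theta=\theta_\pm-\eps$ and positive for $\theta=\theta_\pm+\eps$. We can thus fix $D$ such that \eqref{e.goal} holds and $\sup_x\E^xe^{2\theta_0\tau_D}<\infty$.

If $\lambda_0=0$, then $\mu$ is stochastic and weakly continuous, and \eqref{e.conc} holds with $H=\{\xi,-\xi\}$. Moreover $\tau_j=\eta_j\to\infty$, so $\lambda=0$. The proof is complete in this case.\smallskip

\emph{Step 3:} For $\lambda_0>0$ we make the kernel stochastic, replacing killing by a fast explosion. Fix $x_*\in\partial D$ and $0<s<\min(|x_*|,1/4)$. Put $s_j:=2^{-j}s$ and $r_1:=s$. For $j=1,2,\dots$ we choose first $x_j\in D\setminus\{\xi,-\xi\}$ and then $r_{j+1}\in(0,r_j/2)$, so that the set $E_j:=\{z\in D^c:r_{j+1}\le|z-x_*|<r_j\}$ satisfies
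\[
\E^{x_j}e^{\theta_0\tau_D}\le1+s_j,\qquad\E^{x_j}\big[e^{\theta_0\tau_D};\,Y_{\tau_D}\notin E_j\big]\le s_j.
\]
This is possible because $x_*$ is regular, $\sup_x\E^xe^{2\theta_0\tau_D}<\infty$, and $\Pb^{x_j}(Y_{\tau_D}=x_*)=0$. The sets $\pm E_j$ are pairwise disjoint. Define a symmetric stochastic kernel by
\[
\tilde\mu(z,\cdot):=\begin{cases}\delta_{\pm x_{j+1}},&z\in\pm E_j,\ j\ge1,\\[2pt]
\mu(z,\cdot)+\tfrac12(1-g_+(z))(\delta_{x_1}+\delta_{-x_1}),&\text{otherwise.}\end{cases}
\]

For the process reflected by $\tilde\mu$, let $v(j,n):=\E^{x_j}[e^{\theta_0\eta};\,\eta\le\tau_n]$ and $M_n:=\sup_jv(j,n)$. The numbers $M_n$ are nondecreasing, $M_0=0$, and $M_n\le(\sup_x\E^xe^{\theta_0\tau_D})^n<\infty$. Every reflection leads to $\pm\xi$ or to some $\pm x_i$. Conditioning on the first reflection gives
\[
v(j,n)\le(1+s_j)\,v(j+1,n-1)+s_j(1+M_{n-1}).
\]
By iteration, $M_n\le se^s(1+M_n)$, so $M_n\le2s$. Marking the objects defined by $\tilde\mu$ with a tilde, we thus have $\tilde u^+_{\theta_0}(\pm x_j)\le2s$. Consequently $\tilde u^+_{\theta_0}$ is bounded and, for $\theta\le\theta_0$,
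\[
|\tilde F_\pm(\theta)-F_\pm(\theta)|\le2s\,\E^\xi e^{\theta_0\tau_D}+\E^\xi\big[e^{\theta_0\tau_D};\,Y_{\tau_D}\in B(x_*,s)\cup B(-x_*,s)\big].
\]
The right-hand side tends to $0$ with $s$. So $\tilde\mu$ satisfies \eqref{e.goal} for small $s$.
\end{proof}

\section{Asymptotic behavior on unbounded sets}\label{s.unb}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) in the next theorem settle the conjecture in \cite[Remark~6.3(i)]{BK}. The lower bound for $k$ is obtained as in \cite[Lemma~6.1]{BK}, except that the compactness of $\overline D$ is replaced by a comparison of heat kernels at different times.

\begin{thm}\label{t.unbounded}
Let $D$ be any nonempty open set, and let $\mu$ be stochastic and satisfy \eqref{e.conc}. Then $K$ is conservative, and the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $\sup_{x\in D}\E^x\tau_D<\infty$.
\item $\inf\{k(t,x,y):x\in D,\,y\in F\}>0$ for all $t>0$ and compact $F\subset D$.
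\item There are a unique stationary distribution $\kappa$ and $M,\omega\in(0,\infty)$ such that $\dtv(mK(t),\kappa)\le Me^{-\omega t}$ for all probability measures $m$ and $t\ge0$.
\item $\sup_{x\in D}\dtv(\delta_xK(t),\kappa)\to0$ as $t\to\infty$, for some probability measure $\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $H$ is at a positive distance from $D^c$, we have $\gamma:=\sup_{x\in H}\E^xe^{-\tau_D}<1$. By \eqref{e.conc}, $\E^xe^{-\tau_{n+1}}\le(1-\vartheta(1-\gamma))\,\E^xe^{-\tau_n}$ for $n\ge1$. Hence $\zeta=\infty$ almost surely.\smallskip

(i)$\Rightarrow$(ii). Let $s:=t/4$ and choose an integer $n$ with $ns\ge2\sup_x\E^x\tau_D$. Put $v(y):=\Pb^y(Y_r\notin D\text{ for some }r\in(0,s])$. By \eqref{e.heat}, there is $C\ge1$ such that $p(js,\cdot)\le Cp(s,\cdot)$ for $1\le j\le n$. For $x\in D$, both $v(x)$ and $P(s)v(x)$ are at most $\Pb^x(\tau_D\le2s)$. Therefore
\[
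\frac12\le\Pb^x(\tau_D\le ns)\le v(x)+\sum_{j=1}^{n-1}P(js)v(x)\le nC\,\Pb^x(\tau_D\le t/2).
\]
The term of \eqref{e.k} with one reflection now gives, for $x\in D$ and $y\in F$,
\[
k(t,x,y)\ge\frac{\vartheta}{2nC}\min\{p_D(r,x',y'):t/2\le r\le t,\ x'\in H,\ y'\in F\}>0.
\]

(ii)$\Rightarrow$(iii). Taking for $F$ a closed ball gives Doeblin's condition. So $m\mapsto mK(1)$ is a strict contraction for $\dtv$. Its unique fixed point is fixed by every $K(t)$, as the operators commute. The estimate follows because no $K(t)$ increases $\dtv$.\smallskip

(iii)$\Rightarrow$(iv) is clear.\smallskip

(iv)$\Rightarrow$(i). Choose a bounded set $A\subset D$ with $\kappa(A)>3/4$. By (iv) and \eqref{e.heat}, there is $t$ such that $K(t)\one_A(x)\ge1/2$ and $\Pb^x(Y_t\in A)\le1/4$ for all $x\in D$. Since $K(t)\one_A(x)\le\Pb^x(\tau_D\le t)+\Pb^x(Y_t\in A)$, we get $\Pb^x(\tau_D>t)\le3/4$. By the Markov property, $\E^x\tau_D\le4t$.
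\end{proof}

For bounded sets, conservativeness alone implies uniform convergence. This property characterizes them.

\begin{prop}\label{p.fail}
For every unbounded open set $D$ there is a stochastic kernel $\mu$ such that $K$ is conservative and $\sup_{x,x'\in D}\dtv(\delta_xK(t),\delta_{x'}K(t))=1$ for all $t\ge0$.
\end{prop}
\begin{proof}
Choose $x_n\in D$ with $|x_1|\ge1$ and $|x_{n+1}|\ge4|x_n|$. The balls $B_n:=B(x_n,|x_n|/2)$ are disjoint. Put $\mu(z,\cdot):=\delta_{x_n}$ for $z\in B_n\setminus D$, and $\mu(z,\cdot):=\delta_{x_1}$ for all other $z\in D^c$.

Fix $t$ and let $R:=\sup_{r,s\le t}|Z_r-Z_s|<\infty$. If $X$ starts or restarts at a point $x_n$ with $|x_n|>2R$, then up to time $t$, as long as it is alive, it stays in $B_n$ and restarts only at $x_n$. So each path uses only finitely many restarting points in $[0,t]$. These are at some distance $r_0>0$ from $D^c$, and $Z$ moves by at least $r_0$ between consecutive reflections. As $Z$ is c\`adl\`ag, there are finitely many reflections in $[0,t]$. Hence $K$ is conservative. Finally, $\Pb^{x_n}(X_t\in B_n)\ge\Pb(2R<|x_n|)\to1$ as $n\to\infty$.
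\end{proof}

\begin{rem}
We end with three questions which are not settled here.
\begin{enumerate}[(i)]
\item The rate $\omega(\lambda,L)$ is optimal over all sets of diameter $L$. We do not know the smallest spectral gap over all $\mu$ for a fixed set, such as a ball.
\item The examples in Theorem~\ref{t.sharp} have $\mu\ne0$. We do not claim that the constant in Corollary~\ref{c.dir} is the best one for the Dirichlet problem alone.
\item The description of the generator in \cite[Theorem~5.4]{BK} uses the regularity of $D$ and the weak continuity of $\mu$. We have not extended it to the setting of Hypothesis~\ref{hyp}.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{BP}
I.~Ben-Ari and R.~G. Pinsky.
\newblock Spectral analysis of a family of second-order elliptic operators with nonlocal boundary condition indexed by a probability measure.
\newblock {\em J. Funct. Anal.}, 251(1):122--140, 2007.

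\bibitem{BFS}
K.~Bogdan, D.~Fafu{\l}a, and P.~Sztonyk.
\newblock Nonlocal operators with Neumann conditions.
\newblock arXiv:2411.08220, 2024.

\bibitem{BK}
K.~Bogdan and M.~Kunze.
\newblock The fractional Laplacian with reflections.
\newblock arXiv:2211.05511, 2022.

\bibitem{BK2}
K.~Bogdan and M.~Kunze.
\newblock Stable processes with reflections.
\newblock arXiv:2410.03516, 2024.

\bibitem{CV}
N.~Champagnat and D.~Villemonais.
\newblock Exponential convergence to quasi-stationary distribution and $Q$-process.
\newblock {\em Probab. Theory Related Fields}, 164:243--283, 2016.

\bibitem{CS}
Z.-Q. Chen and R.~Song.
\newblock Intrinsic ultracontractivity and conditional gauge for symmetric stable processes.
\newblock {\em J. Funct. Anal.}, 150(1):204--239, 1997.

\bibitem{CKSV}
S.~Cho, P.~Kim, R.~Song, and Z.~Vondra\v{c}ek.
\newblock Markov processes with jump kernels blowing up at the boundary of $C^{1,\eta}$ open sets.
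\newblock arXiv:2611.25564, 2026.

\bibitem{DRV}
S.~Dipierro, X.~Ros-Oton, and E.~Valdinoci.
\newblock Nonlocal problems with Neumann boundary conditions.
\newblock {\em Rev. Mat. Iberoam.}, 33(2):377--416, 2017.

\bibitem{GQ}
S.~Gaubert and Z.~Qu.
\newblock Dobrushin's ergodicity coefficient for Markov operators on cones.
\newblock arXiv:1307.4649, 2013.

\bibitem{INW}
N.~Ikeda, M.~Nagasawa, and S.~Watanabe.
\newblock A construction of Markov processes by piecing out.
\newblock {\em Proc. Japan Acad.}, 42:370--375, 1966.

\bibitem{KSV}
P.~Kim, R.~Song, and Z.~Vondra\v{c}ek.
\newblock Positive self-similar Markov processes obtained by resurrection.
\newblock {\em Stochastic Process. Appl.}, 156:379--420, 2023.

\bibitem{KW}
M.~Kolb and A.~W\"ubker.
\newblock On the spectral gap of Brownian motion with jump boundary.
\newblock arXiv:1101.3556, 2011.

\bibitem{Kul}
T.~Kulczycki.
\newblock Intrinsic ultracontractivity for symmetric stable processes.
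\newblock {\em Bull. Polish Acad. Sci. Math.}, 46(3):325--334, 1998.

\bibitem{Kw}
M.~Kwa\'snicki.
\newblock Spectral gap estimate for stable processes on arbitrary bounded open sets.
\newblock {\em Probab. Math. Statist.}, 28(1):163--167, 2008.

\bibitem{Me}
P.~A. Meyer.
\newblock Renaissance, recollements, m\'elanges, ralentissement de processus de Markov.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 25(3-4):465--497, 1975.

\end{thebibliography}
\end{document}
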